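\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Corollary}[Proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{Note}{Note}
\def\RR{\mathbb R}\def\CC{\mathbb C}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}
\def\hh{\mathfrak h}\def\OO{\mathcal O}\def\FF{\mathcal F}\def\DD{\mathcal D}
\def\K{\mathsf K}\def\I{\mathsf I}\def\one{\mathbf 1}
\title[Threshold expansions and Borel summation]{Convergent threshold expansions and Borel summation for potentials with tails}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We study the large time behavior of solutions of $i\psi_t=(-\Delta+V)\psi$ in $\RR^d$, $d\ne2$, with compactly supported initial data. The potential is real and bounded. It need have no symmetry, it is arbitrary on a compact set, and at infinity it is the Borel sum of a series in $1/|x|$.

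If $V=O(|x|^{-3})$, we prove that the low energy expansion of the Green's function converges. For odd $d$, in the absence of a zero energy eigenvalue or resonance, the Green's function at energy $-\kappa^2$ is analytic in $(\kappa,\kappa\log\kappa)$. The continuous part of $\psi$ is then exactly the Borel sum of its own large time series.

If $V$ has a Coulomb tail, the low energy expansion may diverge, but it is Borel summable. The wave function is recovered by multisummation, with critical times $t^{1/3}$ and $t$.

In both cases the Gamow vectors are residues of the Borel transform, and they give $\psi$ to any exponential accuracy. This establishes, for these potentials, the summability that Costin and Huang conjectured in one dimension.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The probability of finding a metastable particle near its starting point first decays exponentially, and later like a power of time. The exponentials carry the resonances and the Gamow vectors. They are smaller than every term of the large time series, so they have a definite meaning only after that series, which usually diverges, has been given a canonical sum.

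Costin and Huang \cite{CH} carried this out for compactly supported potentials on the line. They showed that the series is Borel summable, and that the rest of the wave function consists of bound states and a convergent sum of Gamow vectors. Physical interactions, however, have tails: Coulomb, dipolar, van der Waals. In \cite[\S5.4]{CH} it is conjectured that summability, or multisummability, persists whenever the potential is itself summable at infinity. The evidence given is an analysis of the one-dimensional Jost functions for $V=a/x^m$, with a sketch for $V$ analytic at infinity.

We prove this for Borel summable tails that are either $O(|x|^{-3})$ or Coulombic, in every dimension except two, and without spherical symmetry.

\subsection{Threshold expansions and summability}
The Borel transform of the large time series is the low energy expansion of the spectral density. The main question is therefore whether that expansion converges.

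For potentials with power decay, Jensen and Kato \cite{JK} obtained expansions of the resolvent to finite order. Asymptotic expansions to all orders, for classical symbols, are due to Guillarmou and Hassell \cite{GH} and to Sussman \cite{Su}; for the passage to large time see \cite{JK,CDY}. Convergence is known for exponentially decaying potentials \cite{Ra}, and for compactly supported perturbations of suitable cones \cite{MS}. For a single partial wave of a radial potential there is the classical theory of Yukawa superpositions \cite{Ma,AR}. To our knowledge no convergence theorem was available for power-law tails that couple infinitely many partial waves. The interaction of two parallel dipoles is the simplest such tail.

For Coulomb-like tails, the threshold was studied in \cite{Ya,FS}. Wang \cite{Wa} proved Gevrey estimates for slowly decaying repulsive potentials. The essential singularity in the attractive radial case is analyzed in \cite{CLT}. Gevrey estimates alone do not determine a function from its series. We prove summability, which does, for both signs of the tail.

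Our proof of convergence rests on monodromy in the energy. The decaying solutions on three consecutive sheets satisfy a linear relation, as in Sibuya's theory of Stokes multipliers \cite{Si}. We compute its coefficient from Martin's Laplace representation \cite{Ma}. The key observation is that, on the segment joining the two nearest Borel singularities, the equation is a \emph{wave equation on the sphere}. An energy estimate then bounds the Stokes multiplier uniformly in the angular momentum. As in Fuchs' theory, we remove the monodromy by its logarithm. This turns $\log\kappa$ into an independent complex variable, and convergence follows from Cauchy's inequalities.

\section{Setting and main results}

We consider
\[
i\psi_t=H\psi,\qquad H=-\Delta+V(x),\qquad x=r\omega\in\RR^d,\quad d\neq2,
\]
with $S^0=\{\pm1\}$ when $d=1$. The assumptions are as follows.

\smallskip
(a) $V$ is real and bounded. For $r>R_0$, the map $r\mapsto V(r\,\cdot)$ is the restriction of a holomorphic $L^\infty(S^{d-1})$-valued function on
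\[
\Sigma=\{|r|>R_0,\ |\arg r|<\theta_0\},\qquad \pi/2<\theta_0<\pi .
\]

(b) One of the following holds in $\Sigma$:
\begin{itemize}
\item[(S)] $\big\|V(r\,\cdot)-\sum_{3\le m<N}V_m r^{-m}\big\|_\infty\le C^NN!\,|r|^{-N}$ for all $N\ge3$;
\item[(C)] $V(r\,\cdot)=V_1/r+O(r^{-2})$, where $\inf V_1>0$ or $\sup V_1<0$.
\end{itemize}

(c) $\psi_0=\psi(\cdot,0)\in L^2$ is supported in a ball $B=\{|x|<R\}$. We may increase $R$ at will.

\smallskip
Condition (S) says that $V$ is the Borel sum of a series that starts with $r^{-3}$. It holds if $V$ is analytic at infinity and $O(r^{-3})$.

Write $\psi=\psi_p+\psi_c$, where $\psi_p$ is the contribution of the eigenfunctions of $H$. Statements about $\psi_c$ are in $L^2(B)$. Let $G(\lambda)=\one_B(H-\lambda)^{-1}\one_B$, let $G_\pm$ be its continuations from $\pm\Im\lambda>0$, and put
\[
\rho=\frac{G_+-G_-}{2\pi i}.
\]
We call zero \emph{regular} if $G(i\epsilon)$ stays bounded as $\epsilon\downarrow0$, for every ball. This is the generic case, in which zero is neither an eigenvalue nor a resonance. We set $p=1$ for odd $d$ and $p=2$ for even $d$. The notions of summability are recalled in \S\ref{summ}.

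\begin{Theorem}[Summability of the wave function]\label{T1}
(i) Assume (S), and that zero is regular. As $t\to+\infty$,
\[
\psi_c(t)\sim\tilde\psi=\sum_{n\ge1}t^{-1-n/2}c_n(\log t),
\]
where $c_n$ is a polynomial of degree at most $pn$ with coefficients in $L^2(B)$. The Borel transform $\mathcal B\tilde\psi$ converges near zero and continues meromorphically to $|\arg\lambda|<\pi$. It is analytic and bounded on $\lambda>0$, and for all $t>0$,
\begin{equation}\label{borelsum}
\psi_c(t)=\int_0^\infty e^{-it\lambda}\,\mathcal B\tilde\psi(\lambda)\,d\lambda .
\end{equation}

(ii) Assume (C). There are series $\tilde\psi_\pm=\sum_{n\ge0}c_n^\pm(it)^{-n-1}$, with $\|c_n^\pm\|\le C^{n+1}(3n)!$, such that $\psi_c\sim\tilde\psi_+-\tilde\psi_-$. Both are summable with critical times $t^{1/3}$ and $t$, and $\psi_c$ is exactly the difference of their sums. If $V_1>0$ the two series coincide, and $\psi_c$ is the difference of two lateral sums of one series.
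\end{Theorem}

Turning the ray in \eqref{borelsum} towards the direction of steepest descent produces the Gamow vectors. For a pole $\lambda_j$ of $G_+$ put $\gamma_j=i\lambda_j$ and
\[
\Gamma_j(t)e^{-\gamma_jt}=-\operatorname{Res}_{\lambda=\lambda_j}e^{-it\lambda}G_+(\lambda)\psi_0 .
\]
The function $\Gamma_j$ is a polynomial in $t$. For a simple pole it does not depend on $t$ and solves $(H-\lambda_j)\Gamma_j=0$; it is the Gamow vector.

\begin{Theorem}[Gamow vectors]\label{T2}
(i) Assume (S) or (C). For each $M>0$, $G_+$ has finitely many poles $\lambda_j$ with $\Re\lambda_j>0$, $-M<\Im\lambda_j\le0$, and none of them is real. For $M$ outside a discrete set, and $t\ge1$,
\begin{equation}\label{gamow}
\psi_c(t)=\int_0^{-iM}e^{-it\lambda}\rho(\lambda)\psi_0\,d\lambda+\sum_{j}\Gamma_j(t)e^{-\gamma_jt}+O(e^{-Mt}).
\end{equation}
The sum is over these poles. The path is indented into $\Re\lambda>0$ at any pole that it meets.

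(ii) Assume (S) and $d=1$. For almost every $\alpha\in(0,\pi/2)$ and all $t>0$,
\[
\psi_c(t)=\int_0^{\infty e^{-i\alpha}}e^{-it\lambda}\rho(\lambda)\psi_0\,d\lambda+\sum_{-\alpha<\arg\lambda_j<0}\Gamma_j(t)e^{-\gamma_jt}.
\]
The integral converges absolutely. The sum converges when its terms are grouped in suitable annuli.
\end{Theorem}

These results follow from the structure of the Green's function at zero energy. Write $\lambda=-\kappa^2$, with $\Re\kappa>0$ on the physical sheet. Let $\mathcal C$ be the class of scalar or operator valued series
\begin{equation}\label{classC}
\sum_{n\ge0}\kappa^nF_n(\log\kappa),\qquad \|F_n(\tau)\|\le C^{n+1}(1+|\tau|)^{pn}\quad(\tau\in\CC),
\end{equation}
where the $F_n$ are polynomials. Such a series converges wherever $|\kappa|(1+|\log\kappa|)^p<1/C$ on the Riemann surface of the logarithm. For odd $d$, $\mathcal C$ consists of the functions of $(\kappa,\kappa\log\kappa)$ that are analytic at $(0,0)$.

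\begin{Theorem}[Convergence at threshold]\label{T3}
Assume (S). If zero is regular, then $G_+\in\mathcal C$. In all cases, $G_+$ is the quotient of an element of $\mathcal C$ by a nonzero scalar element of $\mathcal C$.
\end{Theorem}

\begin{Theorem}[Summability at a Coulomb threshold]\label{T4}
Assume (C). Consider the sector
\begin{equation}\label{sector}
-\tfrac\pi2-\theta_0<\arg\kappa<0\ \text{ if }V_1<0,\qquad |\arg\kappa|<\tfrac{\pi+\theta_0}2\ \text{ if }V_1>0 .
\end{equation}
There are operators $G_n$ such that, in each closed subsector and for small $\kappa$,
\[
\Big\|G_+-\sum_{n=-1}^{N-1}G_n\lambda^n\Big\|\le C^{N+1}(2N)!\,|\lambda|^N\qquad(N\ge0).
\]
Here $-G_{-1}$ is the cut-off projection on $\ker H$. The opening of the sector exceeds $\pi$, so $G_+$ is the Borel sum, in $\kappa$, of this series.
\end{Theorem}

\begin{Corollary}\label{cor}
Assume (S), and that zero is regular. The series $\tilde\psi$, known on any nonempty open set $U\subset B$, determines $\psi_c$ everywhere and at all times. If $\|\psi(t)\|_{L^2(U)}=O(t^{-N})$ for every $N$, then $\psi_0=0$.
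\end{Corollary}

\begin{Note}
If (S) holds and zero is not regular, $\rho$ still has a convergent expansion, by Theorem \ref{T3}. Its coefficients are then rational functions of $\log\lambda$. Theorem \ref{T2} includes this case.
\end{Note}

\begin{Note}[What is not proved]
We do not treat $d=2$, leading terms $V_2(\omega)/r^2$, Coulomb coefficients that change sign, or short range tails whose series diverge faster than $m!$. For $d\ge3$ we do not claim that the infinite Gamow series converges, nor that the Laplace integral converges along nonreal rays. These are questions about high energies.
\end{Note}

\section{Proofs of the main results}

\subsection{Reformulation as a system of ordinary differential equations}\label{refo}
Let $\hh=L^2(S^{d-1})$, with norm $|\cdot|$, and let
\[
\Lambda=\big(-\Delta_{S^{d-1}}+(d-2)^2/4\big)^{1/2}.
\]
Since $d\ne2$, we have $\Lambda\ge1/2$. Also $e^{2\pi i\Lambda}=(-1)^d$. With $r=e^s$ and $w=r^{(d-2)/2}u$, the equation $(H-\lambda)u=0$ becomes
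\begin{equation}\label{ode}
w_{ss}=(\Lambda^2+Q)w,\qquad Q=\kappa^2r^2+r^2V(r\,\cdot).
\end{equation}
The Cauchy data $w_\pm=\Lambda^{1/2}w\pm\Lambda^{-1/2}w_s$ satisfy
\begin{equation}\label{sys}
\partial_sw_\pm=\pm\Lambda w_\pm\pm\tfrac12\Lambda^{-1/2}Q\Lambda^{-1/2}(w_++w_-).
\end{equation}
The operator in the last term is compact and has norm at most $\|Q\|$.

Let $\Pi_L$ project on the spherical harmonics of degree at most $L$. We work with the \emph{truncated} equation, in which $\hh$ and $Q$ are replaced by $\Pi_L\hh$ and $\Pi_LQ\Pi_L$. It is a finite linear system, and its solutions are holomorphic in $\Sigma$. \emph{Constants are independent of $L$ unless we say otherwise.}

Put $\ell=\log\kappa$, and let $|\Im\ell|<\pi/2+\theta_0$. Let $\OO(\ell)$ be the space of solutions that decay exponentially along a ray in $\Sigma$ on which $|\arg\kappa r|<\pi/2$. The function $r^{1/2}w$ solves an equation $u''=(\kappa^2+O(1/r))u$. By standard asymptotic theory \cite{Was}, $\OO(\ell)$ has the dimension of $\Pi_L\hh$, does not depend on the ray, and is holomorphic in $\ell$.

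Let $s_1=\log R+i\theta_1$, where $\theta_1$ is $0$ or $\pi/2$. In each case below we show that the Cauchy data of $\OO(\ell)$ at $s_1$ form a graph
\begin{equation}\label{graph}
w_+=S_Lw_-,
\end{equation}
with $S_L$ holomorphic in the parameters and bounded uniformly in $L$. Extend $S_L$ by zero to all of $\hh$. By Montel's theorem a subsequence converges in the weak operator topology to a holomorphic function $S$. The limit inherits the norm estimates of $S_L$.

Let $M(\lambda)$ be the solution operator of the untruncated system \eqref{sys} along the vertical segment from $s_1$ to $\log R$. On vertical segments the diagonal part of \eqref{sys} generates a unitary group. The Dyson series therefore shows that $M$ is entire in $\lambda$, invertible, and a compact perturbation of a block diagonal unitary operator. It also shows that $M$ is the norm limit of the operators obtained by replacing $Q$ with $\Pi_LQ\Pi_L$.

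Put $(X_+h,X_-h)=M(\lambda)(Sh,h)$ and $\DD=\{u\in H^1(B):\Delta u\in L^2(B)\}$. Define $\FF:\DD\times\hh\to L^2(B)\times\hh\times\hh$ by
\[
\FF(u,h)=\big((-\Delta+V-\lambda)u,\ w_+(u)-X_+h,\ w_-(u)-X_-h\big),
\]
where $w_\pm(u)$ are the Cauchy data of $u$ on $\partial B$.

\begin{Lemma}\label{match}
For every bounded $S$ and every $\lambda$, $\FF$ is Fredholm of index zero. If $-\pi/2<\arg\kappa<0$ and $S$ is the limit of the operators in \eqref{graph}, then $\FF$ is invertible, and $G(\lambda)f$ is the first component of $\FF^{-1}(f,0,0)$.
\end{Lemma}

\begin{proof}
For $d\ge3$, each $u\in\DD$ is a harmonic function plus an $H^2$ function, and $w_-$ vanishes on harmonic functions. Hence $w_-$ is compact on $\DD$, and $u\mapsto(\Delta u,w_+(u))$ is Fredholm of index zero. For $d=1$ both facts are elementary. Moreover $V-\lambda:\DD\to L^2(B)$ is compact, and $X_-$ is unitary modulo a compact operator. So, modulo compact operators, $\FF$ is triangular with diagonal entries of index zero.

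Now let $-\pi/2<\arg\kappa<0$, so that $\Im\lambda>0$. The pair $(X_+h,X_-h)$ is a weak limit of Cauchy data of decaying solutions $u_L$ of the truncated equations in $|x|>R$. Since $\Im\lambda>0$, the exterior quadratic forms are coercive, uniformly in $L$. Thus the $u_L$ are bounded in $H^1$. A weak limit solves the untruncated exterior equation with Cauchy data $(X_+h,X_-h)$.

Consequently, if $\FF(u,h)=(f,0,0)$, then $u$ extends to an $H^1(\RR^d)$ solution of $(H-\lambda)u=f$. If $f=0$, then $u=0$, so $X_\pm h=0$ and $h=0$. Thus $\FF$ is injective, hence invertible, and the formula for $G$ follows.
\end{proof}

\subsection{Continuation away from zero energy}
Consider a path $s=\sigma+i\theta(\sigma)$ and a real function $\gamma(\sigma)$ with $|\gamma|<\pi/2$. For a solution of \eqref{ode} put $E=\Re\,e^{i\gamma}\langle w,w_s\rangle$. With primes denoting $d/d\sigma$,
\begin{equation}\label{energy}
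E'=\Re\,e^{i\gamma}\Big(\overline{s'}\,|w_s|^2+s'\langle w,(\Lambda^2+Q)w\rangle+i\gamma'\langle w,w_s\rangle\Big).
\end{equation}
Suppose that the right side is nonnegative, and that the path starts at $s_1$ and ends along a ray of decay. Then $E\le0$ for $w\in\OO(\ell)$, and so
\[
\cos\gamma\,|\Lambda^{1/2}w|^2\le\Re\,e^{i\gamma}\langle\Lambda^{1/2}w,w_-\rangle .
\]
Since $w_+=2\Lambda^{1/2}w-w_-$, a dimension count gives \eqref{graph}, with
\begin{equation}\label{Sbound}
\|S_L\|\le1+2/\cos\gamma(\log R).
\end{equation}

\begin{Proposition}\label{cont}
$G_\pm$ continue meromorphically to $|\arg\lambda|<\pi$, with no poles on $\lambda>0$.
\end{Proposition}

\begin{proof}
Let $\kappa$ range over a bounded domain whose closure lies in $-\pi<\arg\kappa<0$ and excludes $0$. Take $\theta\equiv\pi/2$ and $\gamma=-\arg\kappa-\pi/2$. Then $e^{i\gamma}$ and $e^{i\gamma}\kappa^2r^2$ have positive real parts, and $r^2V=O(r)$. So $E'\ge0$ if $R$ is large. Lemma \ref{match} and the analytic Fredholm theorem give the continuation of $G_+$, and $G_-(\lambda)=G_+(\bar\lambda)^*$.

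A positive pole would be simple, and its residue would be a cut-off eigenprojection of $H$. But $V$ is bounded, and $V$ and $r\partial_rV$ tend to zero at infinity. By the Kato--Agmon--Simon theorem \cite[Theorem XIII.58]{RS}, $H$ has no positive eigenvalues.
\end{proof}

\subsection{The Stokes multiplier}
We assume (S) until the end of \S\ref{pf3}. By Watson's theorem (\S\ref{summ}), for large $r$,
\[
r^2V(r\,\cdot)=\int_0^\infty e^{-\mu r}q(\mu)\,d\mu ,
\]
where $q$ is holomorphic and exponentially bounded in a half-strip $\operatorname{dist}(\mu,\RR^+)<\delta_0$.

Let $\K(\ell)$ be the Jost solution. This is the matrix solution of the truncated equation with
\[
\K(\ell)=(\pi/2\kappa r)^{1/2}e^{-\kappa r}(1+o(1))
\]
along the rays in $\Sigma$ on which $|\arg\kappa r|\le\pi/2$. It exists because the perturbation of $u''=\kappa^2u$ is now $O(r^{-2})$. It is holomorphic for $|\Im\ell|<\pi/2+\theta_0$, and its columns span $\OO(\ell)$. For $V=0$ it is the Bessel function $K_\Lambda(\kappa r)$.

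\begin{Lemma}\label{stokes}
There are $\delta>0$ and a holomorphic matrix function $\mathsf a(\kappa)$ on the full disk $|\kappa|<\delta$ such that
\begin{equation}\label{three}
\K(\ell+i\pi)+\K(\ell-i\pi)=\K(\ell)\,\mathsf a(\kappa),\qquad \|\mathsf a(\kappa)-2\cos\pi\Lambda\|\le C|\kappa| .
\end{equation}
Both $\delta$ and $C$ are independent of $L$.
\end{Lemma}

\begin{proof}
\emph{The Laplace representation.} Let $\Omega^2=\Lambda^2-1/4\ge0$. Following \cite{Ma}, we write
\begin{equation}\label{martin}
\K(\ell)=\Big(\frac{\pi r}{2\kappa}\Big)^{1/2}e^{-\kappa r}\int_0^\infty e^{-\mu r}g(\mu)\,d\mu .
\end{equation}
Substitution in \eqref{ode} gives
\begin{equation}\label{volt}
\big(\mu(\mu+2\kappa)g'\big)'=\Omega^2g+\int_0^\mu q(\mu-\mu')g(\mu')\,d\mu',\qquad g(0)=1 .
\end{equation}
For $\kappa\notin(-\infty,0]$, two integrations turn \eqref{volt} into a Volterra equation. Its solution is holomorphic in $\kappa$ and exponentially bounded in $\mu$, with constants that depend on $L$. The integral \eqref{martin} thus solves \eqref{ode} for large $r$. It has the asymptotic behavior of $\K$ when $\Re\kappa>0$, so \eqref{martin} holds for $|\Im\ell|<\pi$.

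\emph{The segment between the singular points.} Let $|\kappa|<\delta_0/4$. On the segment from $0$ to $-2\kappa$ put $x=1+\mu/\kappa=\cos\alpha$, with $0\le\alpha<\pi$. Then \eqref{volt} reads
\begin{equation}\label{wave}
g_{\alpha\alpha}+\cot\alpha\,g_\alpha+\Omega^2g=f,\qquad f(x)=\kappa\int_x^1q(\kappa(x-x'))g(x')\,dx' .
\end{equation}
This is a wave equation on the sphere, with $\alpha$ as time. Apply it to a unit vector $h$, and write
\[
gh=P_{\Lambda-1/2}(\cos\alpha)h+g_1,
\]
where $P$ is the Legendre function and $g_1$ has zero data at $\alpha=0$. The Mehler--Dirichlet formula
\[
P_{\nu-1/2}(\cos\alpha)=\frac{\sqrt2}\pi\int_0^\alpha\frac{\cos\nu\beta\,d\beta}{\sqrt{\cos\beta-\cos\alpha}}
\]
bounds the first term by $P_{-1/2}(\cos\alpha)$, which is integrable on $(0,\pi)$.

Let $e^2=|\partial_\alpha g_1|^2+|\Omega g_1|^2$. From \eqref{wave}, $e'\le|fh|$ on $(0,\pi/2]$, and $(e\sin\alpha)'\le|fh|$ on $[\pi/2,\pi)$. Hence
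\begin{equation}\label{enwave}
\sup_\alpha\ \sin\alpha\,|\partial_\alpha g_1|+\int_0^\pi|g_1|\,d\alpha\le C\sup|fh| .
\end{equation}
On the other hand, $\sup|fh|\le C|\kappa|\int_0^\pi|gh|\,d\alpha$. For $|\kappa|<\delta$, we can therefore solve \eqref{wave} by a Neumann series that is holomorphic in $\kappa$, and $\sup|fh|\le C|\kappa|$.

The derivative of $(1-x^2)g_x$ is $f-\Omega^2g$, which is integrable. So the limit
\[
b(\kappa)=\lim_{x\downarrow-1}(1-x^2)g_x
\]
exists and is holomorphic in $|\kappa|<\delta$. As $x\downarrow-1$, $P_{\nu-1/2}(x)=-\pi^{-1}\cos\pi\nu\,\log(1+x)+O(1)$. Together with \eqref{enwave}, this gives
\[
\|b(\kappa)+(2/\pi)\cos\pi\Lambda\|\le C|\kappa| .
\]

\emph{The jump.} Here $L$ is fixed. The Volterra equation continues $g$ around $x=-1$, with $g=O(\log(1+x))$. Integrating \eqref{volt} twice then shows that $g-\frac12b\log(1+x)$ has a limit as $x\to-1$ in $|\arg(1+x)|\le\pi$.

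Let $0<\kappa_0<\delta$. At $\ell=\log\kappa_0\pm i\pi$, formula \eqref{martin} holds with a path that passes above, respectively below, the singular point $\mu=2\kappa_0$. Call $g^\pm$ the two determinations of $g$ for $\mu>2\kappa_0$. Then $g^+-g^-\to-i\pi b(-\kappa_0)$ as $\mu\downarrow2\kappa_0$. Since $\kappa^{-1/2}=\mp i\kappa_0^{-1/2}$, the sum of the two Jost solutions is
\[
-i\Big(\frac{\pi r}{2\kappa_0}\Big)^{1/2}e^{\kappa_0r}\int_{2\kappa_0}^\infty e^{-\mu r}(g^+-g^-)\,d\mu
=\Big(\frac{\pi}{2\kappa_0r}\Big)^{1/2}e^{-\kappa_0r}\big(-\pi b(-\kappa_0)+o(1)\big).
\]
A decaying solution is determined by its leading coefficient. So \eqref{three} holds for real $\ell$, with $\mathsf a(\kappa)=-\pi b(-\kappa)$, and it extends by analyticity.
\end{proof}

\subsection{Removing the monodromy}\label{mono}
Relation \eqref{three} continues $\K(\ell)$ to the half-plane $\Re\ell<\log\delta$. In analogy with the Bessel function $I_\nu$, define $\I(\ell)$ by
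\[
\K(\ell+i\pi)=\K(\ell)e^{-i\pi\Lambda}-i\pi\,\I(\ell),
\]
and put $\Psi=(\K,\I)$. By \eqref{three},
\begin{equation}\label{transfer}
\Psi(\ell+i\pi)=\Psi(\ell)T(\kappa),\qquad
T(\kappa)=\begin{pmatrix}e^{-i\pi\Lambda}&0\\-i\pi&e^{i\pi\Lambda}\end{pmatrix}+O(\kappa),
\end{equation}
with $T$ holomorphic in $|\kappa|<\delta$. Hence $\Psi(\ell+2\pi i)=(-1)^d\,\Psi(\ell)\mathcal M(\kappa)$, where
\[
\mathcal M(\kappa)=(-1)^dT(\kappa)T(-\kappa)=1+\begin{pmatrix}0&0\\-2\pi i(-1)^d\cos\pi\Lambda&0\end{pmatrix}+O(\kappa).
\]
For odd $d$, $\cos\pi\Lambda=0$, and we use the norm $|h_1|+|h_2|$ on $\hh\oplus\hh$. For even $d$ we use the norm $|h_1|+|\kappa|^{1/2}|h_2|$. In both cases $\|\mathcal M-1\|\le C|\kappa|^{1/p}$. Thus $Y(\kappa)=(2\pi i)^{-1}\log\mathcal M(\kappa)$ is defined by its power series for small $\kappa\ne0$. It is single valued and holomorphic, and $\|Y\|\le C|\kappa|^{1/p}$.

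We now introduce an independent complex variable $\tau$, and the space of solutions
\begin{equation}\label{interp}
\OO(\kappa,\tau)=\Psi(\ell)\,e^{(\tau-\ell)Y(\kappa)}\,(\Pi_L\hh\oplus0).
\end{equation}
The right side is unchanged by $\ell\mapsto\ell+2\pi i$. So $\OO(\kappa,\tau)$ is \emph{single valued} in $\kappa$, and it equals $\OO(\ell)$ when $\tau=\ell$.

Suppose that
\begin{equation}\label{domain}
0<|\kappa|(1+|\tau|)^p<c,
\end{equation}
with $c$ small, and choose $-\pi<\Im\ell\le\pi$. The exponential in \eqref{interp} is then within $1/4$ of the identity. It maps $\Pi_L\hh\oplus0$ onto the graph of a matrix of norm at most $|\kappa|^{-1/2}$. If $\Im\ell>0$, we pass to the frame $\Psi(\ell-i\pi)$ by \eqref{transfer}. This preserves the graph property, because the upper right entry of $T$ is $O(\kappa)$. In all cases, therefore,
\begin{equation}\label{mixed}
\OO(\kappa,\tau)=\{\K(\ell')h+\I(\ell')Dh\},\qquad e^{\ell'}=\pm\kappa,\quad-\pi\le\Im\ell'\le0,
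\end{equation}
where $\|D\|\le C_1|\kappa|^{-1/2}$, and $C_1$ is independent of $L$ and $R$.

\subsection{A bound uniform in the angular momentum}

\begin{Lemma}\label{cone}
Let $R$ be large and then $c$ small. Every $w$ in \eqref{mixed} satisfies $|w_+|\le\frac12|w_-|$ at $s=\log R$.
\end{Lemma}

\begin{proof}
Only $|\kappa|$ and $\kappa^2$ enter the estimates, so we may write $\kappa=e^{\ell'}$. We work on the ray $\arg r=-\Im\ell'-\pi/2\in[-\pi/2,\pi/2]$. There $z=\kappa r=-iy$, with $y>0$. The asymptotic formulas for $\K(\ell')$ and $\K(\ell'+i\pi)$ both hold on this ray, so
\begin{equation}\label{far}
w=K_\Lambda(z)h+I_\Lambda(z)Dh+o(y^{-1/2}).
\end{equation}
In particular $w\ne0$ if $h\ne0$. Let $\sigma=\log|r|$, $\sigma_0=\log R$ and $\sigma_*=\log|\kappa|^{-1/2}$.

\emph{Step 1: $w$ does not grow on $[\sigma_0,\sigma_*]$.} For $\nu\ge1/2$ and $y_1\le y_2$ we have
\begin{equation}\label{bessel}
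|J_\nu(y)|\le\min(1,y^{1/2}),\qquad |J_\nu(y_1)H^{(1)}_\nu(y_2)|\le C .
\end{equation}
The first bound is classical. For the second we use that $y|H_\nu^{(1)}(y)|^2$ is nonincreasing \cite[\S13.74]{Wat}. If $y_2\ge\nu$, this gives $|H^{(1)}_\nu(y_2)|\le|H^{(1)}_\nu(\nu)|\le C$. If $y_2\le\nu$, then $J_\nu$ is positive and increasing on $(0,y_2]$, and the Wronskian relation gives, at $y=y_2$,
\[
\frac2{\pi|J_\nu H^{(1)}_\nu|}\ge y\frac{J_\nu'}{J_\nu}-y\frac{|H_\nu^{(1)}|'}{|H_\nu^{(1)}|}\ge\frac12 .
\]

Consider the Green's kernel of $-\partial_\sigma^2+\Lambda^2+z^2$ given by
\[
\mathcal G(\sigma,\sigma')=I_\Lambda(z_<)K_\Lambda(z_>)+I_\Lambda(z)DI_\Lambda(z').
\]
By \eqref{bessel}, $\|\mathcal G(\sigma,\sigma')\|\le Cm(\sigma)m(\sigma')$, where $m=1+|\kappa|^{-1/4}\min(1,y^{1/2})$.

Let $\chi$ be a smooth cutoff, equal to $0$ for $\sigma\le\sigma_0+1$ and to $1$ for $\sigma\ge\sigma_0+2$. Then
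\begin{equation}\label{LS}
\chi w=-\mathcal G\big(2\chi'w_s+\chi''w+r^2V\chi w\big).
\end{equation}
Indeed, the difference of the two sides solves the free equation and is bounded as $\sigma\to-\infty$. So it equals $I_\Lambda(z)h'$ for some $h'$. At $+\infty$ it has the form \eqref{far}, with another $h$, and this forces $h'=0$.

Since $\|r^2V\|\le C/|r|$, we have
\[
\int_{\sigma_0}^\infty\|r^2V\|\,m^2\,d\sigma\le C\big(R^{-1}+|\kappa|^{1/2}\big|\log|\kappa|\big|\big),
\]
which is small. The last term of \eqref{LS} can thus be absorbed in the norm $\sup|\chi w|/m$. As $m\le2$ for $\sigma\le\sigma_*$, we obtain
\begin{equation}\label{nogrowth}
\sup_{[\sigma_0+2,\,\sigma_*]}|w|\le C\int_{\sigma_0+1}^{\sigma_0+2}(|w|+|w_s|)\,d\sigma .
\end{equation}

\emph{Step 2: solutions outside the cone grow.} We may assume that $\|Q\|\le1/200$ for $R\le|r|\le|\kappa|^{-1/2}$, $|\arg r|\le\pi/2$. Suppose that $w\ne0$ and $|w_-|\le8|w_+|$ at $\s$-coordinate $\sigma_0$ on the ray. By \eqref{sys} and $\Lambda\ge1/2$, this inequality persists up to $\sigma_*$, and $|w_+|'\ge|w_+|/4$. In particular $|w|\le C|w_+|$, and $|w_+|$ is increasing.

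Caccioppoli's inequality for \eqref{ode} bounds $\int(|w_s|^2+|\Lambda w|^2)$, over a unit interval, by $C\sup|w|^2$ over a slightly larger interval. We use it on $[\sigma_0+1,\sigma_0+2]$ and on $[\sigma_*-2,\sigma_*-1]$. Since $|w_+|\le C(|\Lambda w|+|w_s|)$, \eqref{nogrowth} gives
\[
|w_+(\sigma_*-2)|\le C|w_+(\sigma_0+3)| .
\]
For small $\kappa$ this contradicts the exponential growth of $w_+$. Hence $|w_+|\le|w_-|/8$ at $\sigma_0$.

Finally we go from the ray to $\log R$ along a vertical segment of length at most $\pi/2$. There the diagonal part of \eqref{sys} preserves $|w_\pm|$, and $\|Q\|\le1/200$. The ratio $|w_+|/|w_-|$ therefore stays below $1/2$.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}\label{pf3}
By Lemma \ref{cone}, $\OO(\kappa,\tau)$ is the graph at $\log R$ of a matrix $S_L(\kappa,\tau)$. This matrix is holomorphic on \eqref{domain} and has norm at most $1/2$. The same is true of the limit $S(\kappa,\tau)$.

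For fixed $\tau$, the singularity at $\kappa=0$ is removable, so $S=\sum_n\kappa^nS_n(\tau)$ with $S_n$ entire. Cauchy's inequality on the circle $|\kappa|=\frac c2(1+|\tau|)^{-p}$ gives
\[
\|S_n(\tau)\|\le C^n(1+|\tau|)^{pn}.
\]
By Liouville's theorem, $S_n$ is a polynomial of degree at most $pn$. Thus $S(\kappa,\log\kappa)\in\mathcal C$. Consequently $\FF\in\mathcal C$, and
\[
\|\FF(\kappa,\tau)-\FF_0\|\le C|\kappa|(1+|\tau|)^p,
\]
where $\FF_0$ is a constant Fredholm operator of index zero.

The same use of Cauchy's inequality shows that $\mathcal C$ is closed under products, and under inversion when the constant term is invertible. Choose $F$ of finite rank so that $\FF_0+F$ is invertible. Then
\begin{equation}\label{cramer}
\FF^{-1}=(\FF+F)^{-1}\big(1-F(\FF+F)^{-1}\big)^{-1}.
\end{equation}
By Cramer's rule, this is an element of $\mathcal C$ divided by $\det(1-F(\FF+F)^{-1})\in\mathcal C$. By Lemma \ref{match}, the determinant is not identically zero, and $G_+$ is a block of $\FF^{-1}$. This proves the second assertion.

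Suppose now that zero is regular. It remains to show that $\FF_0$ is invertible. If $(0,h)\in\ker\FF_0$, then $h=0$. Since $\FF_0$ is Fredholm, it follows that
\[
\|(u,h)\|\le C\big(\|\FF_0(u,h)\|+\|u\|_{L^2(B)}\big).
\]
So $\FF^{-1}(f,0,0)$ stays bounded as $\lambda=i\epsilon\to0$. Taking a weak limit, we find that $(f,0,0)$ is in the range of $\FF_0$, for every $f$.

A vector orthogonal to the range is therefore of the form $(0,h_1,h_2)$, with $(h_1,h_2)$ orthogonal to the Cauchy data of all $u\in\DD$. These data are dense in $\hh\times\hh$. So $\FF_0$ is onto, and hence invertible. \qed

\subsection{Coulomb tails: proof of Theorem \ref{T4}}
Now $Q=rV_1+\kappa^2r^2+O(1)$. Let $\phi=\arg\kappa$ range over a closed subsector of \eqref{sector}. On the ray $\arg r=\theta$, the term $rV_1$ is a positive operator times $e^{i\vartheta(\theta)}$, where
\[
\vartheta(\theta)=\theta\ \text{ if }V_1>0,\qquad \vartheta(\theta)=\theta-\pi\ \text{ if }V_1<0 .
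\]
We can choose $|\theta_2|<\theta_0$ so that the three angles $0$, $\vartheta(\theta_2)$ and $2\theta_2+2\phi$ lie in an interval of length less than $\pi$:
\begin{itemize}
\item If $V_1<0$, take $\theta_2\in(0,\theta_0)\cap(-\pi/2-\phi,-2\phi)$.
\item If $V_1>0$ and $\phi\le0$, take $\theta_2\in[0,\theta_0)$ with $\theta_2>-\pi-2\phi$. The case $\phi\ge0$ is symmetric.
\end{itemize}
Let $-\gamma_2$ be the midpoint of that interval. Let $(\theta_1,\gamma_1)$ be $(0,0)$ if $V_1>0$, and $(\pi/2,\pi/4)$ if $V_1<0$.

Let $A$ be large and $\eta$ small, and define $\sigma_1$ by $e^{\sigma_1+A}=\eta|\kappa|^{-2}$. In \eqref{energy} take $(\theta,\gamma)=(\theta_1,\gamma_1)$ on $[\log R,\sigma_1]$ and $(\theta,\gamma)=(\theta_2,\gamma_2)$ on $[\sigma_1+A,\infty)$. Interpolate linearly in between.

By convexity, $|\gamma|$ and $|\gamma+\vartheta(\theta)|$ stay below $\pi/2$, with a fixed margin. The terms that contain $\theta'$ or $\gamma'$ are $O(1/A)$ relative to the main terms. Up to $\sigma_1+A$ we have $|\kappa r|^2\le\eta|r|$, and beyond that point the term $\kappa^2r^2$ has a favorable sign. Hence, for small $\kappa$,
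\begin{equation}\label{coul}
E'\ge c\big(|w_s|^2+|\Lambda w|^2+|r||w|^2\big).
\end{equation}
The radius $R$ can be chosen independently of the subsector. Indeed $(\theta_1,\gamma_1)$ is fixed, and on the rest of the path $|r|\to\infty$ as $\kappa\to0$. By \eqref{Sbound}, $S_L(\ell)$ is holomorphic and uniformly bounded.

We next compare two sheets. Suppose that $\ell$ and $\ell+i\pi$ are both in the subsector. They correspond to the same equation, and their paths coincide up to $\sigma_1$. Take $w^1\in\OO(\ell)$ and $w^2\in\OO(\ell+i\pi)$ with $w^1_-=w^2_-=h$ at $s_1$.

For each of these solutions $E\le0$, and $E'\ge c|r|^{1/2}|E|$ by \eqref{coul}. Since $e^{\sigma_1/2}$ is comparable to $1/|\kappa|$, we get $|E(\sigma_1-1)|\le Ce^{-c/|\kappa|}|h|^2$. Using \eqref{coul} again,
\[
\int_{\sigma_1-1}^{\sigma_1}\big(|w^j_s|^2+|w^j|^2\big)\,d\sigma\le Ce^{-c/|\kappa|}|h|^2,\qquad j=1,2 .
\]
The difference $w=w^1-w^2$ has $w_-=0$ at $s_1$. Its energy there is $\frac14\cos\gamma_1\,|w_+|^2$, and this energy increases up to $\sigma_1$. Averaging over $[\sigma_1-1,\sigma_1]$, we obtain
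\[
\|S_L(\ell+i\pi)-S_L(\ell)\|\le Ce^{-c/|\kappa|}.
\]

The limit $S$ satisfies the same estimates. By the Ramis--Sibuya theorem (\S\ref{summ}), $S$ has a Gevrey expansion in even powers of $\kappa$, and hence so does $\FF$. In \eqref{cramer} the determinant is not identically zero, by Lemma \ref{match}. By Watson's theorem its series is therefore nonzero. So $G_+$ has a Gevrey expansion in $\lambda$, with finitely many negative powers. Finally $-i\epsilon(H-i\epsilon)^{-1}$ tends strongly to the projection on $\ker H$. This identifies $G_{-1}$ and excludes lower powers. \qed

\subsection{The Green's function for large $\lambda$}
The next bound is the usual nontrapping estimate. We include a proof, by Hunziker's distortion method \cite{Hu}, because $V$ is not assumed to be smooth.

\begin{Lemma}\label{high}
For $\Re\lambda\ge C$ and $|\Im\lambda|\le c(\Re\lambda)^{1/2}$, the functions $G_\pm$ are holomorphic, and $\|G_\pm\|\le C|\lambda|^{-1/2}$.
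\end{Lemma}

\begin{proof}
Let $b(r)$ be smooth and nondecreasing, with $b=0$ for $r\le R$ and $b=r$ for $r\ge3R$. For small real $\zeta$, the change of variables $r\mapsto r+\zeta b(r)$ induces a unitary map that fixes $L^2(B)$. By (a), the transformed operator $H_\zeta$ extends holomorphically, as a quadratic form, to small complex $\zeta$.

For large $k$ put $\|u\|_k=\|u\|+k^{-1}\|\nabla u\|$, and let $\|\cdot\|_*$ be the dual norm. For $|\zeta|\le2/k$,
\[
H_\zeta=-\nabla\cdot(1-2\zeta\Theta)\nabla+O(1)
\]
between these norms. Here $\Theta(x)\ge0$ is the matrix with radial eigenvalue $b'$ and angular eigenvalues $b/r$.

Fix a large $A$. If $|\Re\lambda-k^2|\le k$ and $\Im\lambda=Ak$, a Neumann series about $-\Delta-\lambda$ inverts $H_\zeta-\lambda$ for all these $\zeta$. By analyticity in $\zeta$, its cut-off inverse is $G(\lambda)$.

Now take $\zeta=i/k$, and let
\[
P=-\nabla\cdot(1-2i\Theta/k)\nabla-k^2-i\eta,\qquad0\le\eta\le Ak .
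\]
We claim that $k\|u\|_k\le C\|Pu\|_*$. This estimate is stable under $O(1)$ perturbations and under shifts of $\lambda$ by $ck$. With the continuity method, it proves the lemma for $G_+$, and hence for $G_-$.

Put $X=\|Pu\|_*\|u\|_k$. The imaginary part of $\langle u,Pu\rangle$ gives
\[
\|\Theta^{1/2}\nabla u\|^2\le kX,\qquad \eta\|u\|^2\le X .
\]
Pair $Pu$ with $\chi_1^2u$, where $\chi_1$ vanishes for $r\le3R$ and equals $1$ for $r\ge4R$. The real part shows that the square of the norm $\|u\|_k$ over $r\ge4R$ is at most $C(X+\|u\|_k^2)/k$.

Let $\chi$ be a compactly supported cutoff, equal to $1$ for $r\le4R$. The standard high energy bound for the free outgoing resolvent gives $k\|\chi u\|_k\le C\|(\Delta+k^2)\chi u\|_*$. By the preceding estimates,
\[
\|(\Delta+k^2)\chi u\|_*\le C\big(\|Pu\|_*+(kX)^{1/2}+k^{1/2}\|u\|_k\big).
\]
Adding the inner and outer bounds proves the claim for large $k$.
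\end{proof}

\subsection{The inverse Laplace transform and the Gamow vectors}
By Proposition \ref{cont} and Stone's formula, $H$ has no singular continuous spectrum, and
\begin{equation}\label{stone}
\psi_c(t)=\lim_{X\to\infty}\int_0^Xe^{-it\lambda}\rho(\lambda)\psi_0\,d\lambda .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}(i)]
Theorems \ref{T3} and \ref{T4} show that $G_\pm$ have no poles in $-\pi/2\le\arg\lambda\le0$ for small $\lambda\ne0$. With Proposition \ref{cont} and Lemma \ref{high}, this shows that the number of poles is finite.

We check that the contour can be turned at zero. In case (C), the terms $G_{-1}/\lambda$ cancel and $\rho$ is bounded. In case (S), $\rho\psi_0$ either vanishes or is asymptotic to $\lambda^{n/2}(\log\lambda)^jv$, uniformly in the sector, with integers $n,j$ and $v\ne0$. This function is integrable at $0$, because the spectral measure is finite. In both cases the contribution of small arcs tends to zero.

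We deform the path in \eqref{stone} so that it goes from $0$ to $-iM$, then along $\Im\lambda=-M$, and finally along the parabola $\Im\lambda=-c(\Re\lambda)^{1/2}$. By Lemma \ref{high}, the closing segment at $\Re\lambda=X$ contributes $O(X^{-1/2})$. The part of the path after $-iM$ contributes $O(e^{-Mt})$. In the lower half-plane $G_-$ is the physical resolvent, so only the poles of $G_+$ are crossed. This gives \eqref{gamow}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
(i) On $\lambda>0$, $G_+$ and $G_-$ are the values of the series in Theorem \ref{T3} at $\kappa=-i\sqrt\lambda$ and $\kappa=i\sqrt\lambda$. Their constant terms cancel. Hence
\[
\rho=\sum_{n\ge1}\lambda^{n/2}\rho_n(\log\lambda)
\]
converges near zero, and $\deg\rho_n\le pn$. Watson's lemma, applied to \eqref{gamow} with small $M$, shows that $\psi_c$ is asymptotic to the termwise Laplace transform $\tilde\psi$ of $\rho\psi_0$. Thus $\mathcal B\tilde\psi=\rho\psi_0$. The remaining assertions follow from Proposition \ref{cont}, Lemma \ref{high} and \eqref{stone}.

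(ii) Put $G_n^+=G_n$, $G_n^-=G_n^*$ and $c_n^\pm=n!\,G_n^\pm\psi_0/2\pi i$. By Theorem \ref{T4}, the function
\[
(2\pi i)^{-1}\big(G_\pm(\lambda)-G_{-1}/\lambda\big)\psi_0
\]
is a Borel sum, in $\sqrt\lambda$, of $\mathcal B\tilde\psi_\pm$. It is analytic and bounded on $\lambda>0$. Its Laplace transform converges for $t>0$ by Lemma \ref{high}, and is by definition the sum of $\tilde\psi_\pm$. By \eqref{stone}, the difference of the two sums is $\psi_c$. The asymptotic statement follows from \eqref{gamow}.

If $V_1>0$, the sector \eqref{sector} contains both rays $\arg\kappa=\pm\pi/2$. Hence $G_n^+=G_n^-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(ii)]
Let $\lambda=k^2$ and $d=1$. The kernel of $G_+$ is $f_+(x_>)f_-(x_<)/W$, where $f_\pm\sim e^{\pm ikx}$ as $x\to\pm\infty$, and $W$ is their Wronskian.

For $\Re k\ge0$ and $|k|\ge1$, solve the Volterra equation for $f_\pm$ along the vertical half-lines $\pm x=R+i\RR^+$. Then cross $[-R,R]$ by Gronwall's inequality. This gives $|f_\pm|+|W|\le Ce^{C|k|}$. In every strip $|\Im k|\le A$ it also gives $|W|=2|k|(1+O(1/k))$ and $\|G_+\|\le C_A/|k|$ for large $k$.

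We apply Cartan's minimum modulus estimate \cite[Ch.~I, Theorem 11]{Le} on chains of disks that start at $k=2^j$. In the region $2^{j-1}\le|k|\le2^j$, $-\pi/4\le\arg k\le0$, we obtain
\[
\log|W|\ge-C2^j\log(1/\epsilon)
\]
outside disks whose radii add up to at most $\epsilon2^j$.

First take $\epsilon=j^{-2}$. By the Borel--Cantelli lemma, almost every ray meets only finitely many of the disks and passes through no pole. On such a ray $\|G_+\|\le\exp(C|k|\log\log|k|)$ for large $k$. So the Laplace integral converges absolutely for all $t>0$.

Next take $\epsilon$ small and fixed. There are arcs $|k|=k_j\to\infty$ on which $\|G_+\|\le e^{C|k|}$. On these arcs $|e^{-it\lambda}|\le e^{-t|k||\Im k|}$. If $A=2C/t$, the part with $|\Im k|\ge A$ is exponentially small. The part with $|\Im k|\le A$ is $O(1/k_j)$. The contribution of $G_-$ also tends to zero, by Lemma \ref{high} and the bound $\|G_-\|\le1/|\Im\lambda|$. The residue theorem, applied to \eqref{stone}, finishes the proof.
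\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Suppose that $\tilde\psi$ vanishes on $U$. Then $\rho(\lambda)\psi_0$ vanishes on $U$ for small $\lambda>0$, and hence for all $\lambda>0$. This function solves $(H-\lambda)u=0$. By unique continuation it vanishes in every ball, and so $\psi_c=0$. The first assertion follows by linearity.

If $\psi$ decays faster than every power on $U$, then the almost periodic function $\psi_p|_U$ tends to zero. So each eigenfunction in $\psi_p$ vanishes on $U$, and therefore everywhere. Then $\tilde\psi=0$ on $U$, and $\psi=0$.
\end{proof}

\section{Examples}

\subsection{Short range tails}
Condition (S) holds for every bounded real potential on $\RR^3$ that equals the dipolar interaction $(1-3x_3^2/r^2)/r^3$ outside a ball. When zero is regular, its Green's function is thus an analytic function of $(\kappa,\kappa\log\kappa)$.

The series of $V$ need not converge. For instance, (S) holds if, for large $r$,
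\[
V=v(\omega)\,r^{-2}\int_0^\infty\frac{e^{-\mu r}}{1+\mu}\,d\mu,\qquad v\in L^\infty .
\]
Here $|V_m|=(m-3)!\,|v|$, and yet the expansion of $G_+$ converges.

\subsection{Coulomb tails}
The proofs of Theorems \ref{T3} and \ref{T4} use the boundedness of $V$ in $B$ only through the self-adjointness of $H$ and the compactness of $V:\DD\to L^2(B)$. They therefore allow finitely many Coulomb singularities in $\RR^3$. Theorem \ref{T4} thus applies to one-electron molecules with fixed nuclei, such as $\mathrm H_2^+$.

The factor $(2N)!$ in Theorem \ref{T4} cannot be improved. Take $V=Z/r$ in $\RR^3$, with $Z>0$, and let $\eta=Z/2\kappa$. The decaying $s$-wave solution is the Whittaker function
\[
\Gamma(1+\eta)W_{-\eta,1/2}(2\kappa r)=u_0+Z\Big(\frac{\Gamma'(1+\eta)}{\Gamma(1+\eta)}-\log\eta-\frac1{2\eta}\Big)u_1 ,
\]
where $u_0$ and the regular solution $u_1$ are entire in $\lambda$. The expression in parentheses has the Stirling series $-\sum_{n\ge1}B_{2n}/(2n\,\eta^{2n})$. Its coefficient of $\lambda^n$ grows like $(2n)!$, up to a geometric factor.

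\section{Borel summation and multisummation}\label{summ}

\subsection{The theorems of Watson and Ramis--Sibuya}
Let $f$ be a Banach space valued holomorphic function in a sector at $\kappa=0$ of opening greater than $\pi$. We say that $f$ has the Gevrey expansion $\sum f_n\kappa^n$ if, in each closed subsector and for small $\kappa$,
\[
\Big\|f-\sum_{n<N}f_n\kappa^n\Big\|\le C^{N+1}N!\,|\kappa|^N\qquad(N\ge0).
\]
Such functions are closed under products, under inversion when $f_0$ is invertible, and under division by $\kappa$ when $f_0=0$. We have used the following two theorems; see \cite{Ba}.

\emph{Watson's theorem.} The Borel transform of the series converges near zero. It continues, with at most exponential growth, to a sector around the bisecting direction, and $f$ is its Laplace transform. In particular, $f=0$ if the series vanishes.

\emph{The Ramis--Sibuya theorem.} Suppose that, in each closed subsector and for small $\kappa$, $f$ is bounded and
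\[
f(e^{i\pi}\kappa)-f(\kappa)=O(e^{-c/|\kappa|})
\]
whenever both points lie in the subsector. Then $f$ has a Gevrey expansion, in even powers of $\kappa$.

\subsection{The sums in Theorem \ref{T1}}
The Borel transform $\mathcal B$ acts on a large time series term by term:
\[
\partial_a^j\big[\Gamma(a+1)(it)^{-a-1}\big]\longmapsto\lambda^a(\log\lambda)^j .
\]
The series is \emph{Borel summable} along $\lambda>0$ if its transform converges near zero and continues along that ray with at most exponential growth. Its sum is then the integral \eqref{borelsum}. When the transform is bounded, this integral converges absolutely for $\Im t<0$. For real $t$ we read it as an improper integral, which in our case equals the boundary value.

The series is \emph{summable with critical times $t^{1/3}$ and $t$} if its Borel transform, instead of converging, is the Gevrey expansion in $\sqrt\lambda$ of a function $F$ in a sector of opening greater than $\pi$ in $\sqrt\lambda$. The sector must contain $\lambda>0$, and $F$ must continue along that ray with at most exponential growth. The sum is $\int_0^\infty e^{-it\lambda}F\,d\lambda$. Once the sector is given, $F$ is determined by the series, by Watson's theorem. This is multisummation in its iterated form \cite{Ba}. The sectors for $G_+$ and $G_-$ lie on opposite sides of the spectrum, in the sense that their bisectors do; they give the two lateral sums in Theorem \ref{T1}(ii).

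\end{document}
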